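\documentclass{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{algorithm}{Algorithm}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}

\newcommand{\dt}{\Delta t}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Pf}{\Pi_{\mathrm f}}
\newcommand{\Pc}{\Pi_{\mathrm c}}
\newcommand{\Sc}{S_{\mathrm c}}
\newcommand{\lc}{\lambda_{\mathrm c}}
\newcommand{\nT}[1]{\Vert #1\Vert_{\T}}
\newcommand{\ssum}{\sideset{}{'}\sum}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{Sharp $H^1$-Error Estimates for Explicit Local Time-Stepping for the Inhomogeneous Wave Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
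\maketitle

\begin{abstract}
Local time-stepping keeps explicit wave solvers efficient on locally refined meshes. For the stabilized leapfrog based method, Grote, Michel and Sauter \cite{GMS24} proved optimal $L^2$-convergence under a CFL condition independent of the number $p$ of local steps. In the $H^1$-norm half an order can be lost; as a remedy they proposed a weighted transition, which they tested numerically. Here we prove matching upper and lower bounds for the $H^1$-error. They show that a transition layer of fixed width gives the optimal rate $h^m+\dt^2$ uniformly in $p$, and that thinner layers in general do not, even without a source. A source which does not vanish on the Dirichlet boundary causes a second order reduction, which we remove by changing one coefficient. Finally, we prove that the method converges optimally with no transition layer at all once the stiffness operator and the restriction to the fine mesh are applied in the reverse order.
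\end{abstract}

\section{Introduction}

On a locally refined mesh, the smallest elements determine the time-step of the leapfrog (LF) method. This restriction can be avoided by treating those elements implicitly \cite{HS16}, or by advancing them with $p$ short steps per global step $\dt$. Some local time-stepping (LTS) methods couple the two regions through a linear system on the interface \cite{CFJ03,CI21}. The LF-LTS method of Diaz and Grote \cite{DG09}, extended to nonzero sources in \cite{GM10}, is fully explicit.

Its convergence in the $L^2$-norm was first proved in \cite{GMS18}, under a CFL condition which still involves the fine mesh. Damped Chebyshev polynomials with a parameter $\nu>0$, as in \cite{CHS20}, remove that dependence \cite{GMS21,CH22}. Related schemes for discontinuous Galerkin discretizations and for first-order systems are analyzed in \cite{CH24,HS25}. Grote, Michel and Sauter \cite{GMS24} introduced the stabilized method LF-LTS$(\nu)$ with source evaluations at all local steps. Their main result \cite[Thm.~7]{GMS24} is an $L^2$-error bound of order $h^{m+1}+\dt^2$ for elements of degree $m$. It is uniform in $p$ and assumes $u\in W^{8,\infty}(0,T;H^{m+1})$ and $f\in W^{6,\infty}(0,T;H^{m+1})$.

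Less is known in the $H^1$-norm. Chabassier and Imperiale \cite{CI21} found an example where the LF-LTS method has order $3/2$ only. In \cite{GMS24} this loss was linked to sources which do not vanish at the coarse-to-fine interface. There, the restriction to the fine mesh was replaced by multiplication with a function $\eta$ which decays from one to zero over $s$ layers of elements, and the optimal rate was observed for $s\sim1/h$. The theory in \cite{GMS24} needs the restriction to be a projection, so it does not cover this weighted transition. We know of no earlier a priori $H^1$-estimate of optimal order for the method.

{\bf Main contributions.}
We extend the main theorem of \cite{GMS24} to the $H^1$-norm and to every transition function $\eta$. The CFL condition is weaker than the one in \cite{GMS24}, fewer time derivatives are needed, and pure Neumann conditions are allowed.
\begin{enumerate}
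\item The weighted transition with $s\sim1/h$ gives the optimal $H^1$-error ${\cal O}(h^m+\dt^2)$, uniformly in $p$ (Corollary~\ref{CorOpt}). With the coefficients of \cite{GMS24}, this requires that $f$ vanish where $\supp\eta$ meets the Dirichlet boundary, and it can fail otherwise. After a change of one coefficient it holds without that restriction.
\item The leading term of the $H^1$-error has the exact size $\dt^2\Vert\ddot u\,\nabla\eta\Vert_{L^2}$ (Theorem~\ref{TheoMain}). Hence the order reduction is governed by the acceleration at the interface. It occurs for $f=0$, too, and the width $s\sim1/h$ is in general necessary.
\item These results rest on an $H^1$-stability estimate with constant $1+\min\{p,\Vert\nabla\eta\Vert_{L^\infty}^{1/2}\}$ (Theorem~\ref{TheoStab}). Neither exponent in this constant can be lowered (Theorem~\ref{TheoRes}).
\item If the stiffness operator and the restriction change places, the method converges optimally in $H^1$ for every $\eta$, including $s=1$, and uniformly in $p$ (Theorem~\ref{TheoRev}).
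\end{enumerate}
Our constants depend on $\nu>0$ and on the final time. The undamped case $\nu=0$ is not covered.

{\bf Outline.}
Section~\ref{SecMethod} describes the discretization. In Section~\ref{SecConv} we rewrite it as a two-step scheme and prove stability and the error estimates. Section~\ref{SecNoLayer} shows how to dispense with the transition layer. In Section~\ref{SecEx}, three analytical examples show that the results are sharp. Estimates for Chebyshev polynomials and for mass-lumping are collected in the Appendix.

\section{Stabilized LF-LTS Method with Weighted Transition}\label{SecMethod}

\subsection{The Wave Equation}

Let $\Omega\subset\mathbb R^d$, $d\le3$, be a bounded connected Lipschitz polytope. We write $(\cdot,\cdot)$ and $\Vert\cdot\Vert$ for the scalar product and norm of $L^2(\Omega)$, and $\Vert\cdot\Vert_k$ for the norm of $H^k(\Omega)$. Let $V\subset H^1(\Omega)$ consist of the functions which vanish on $\Gamma_D$, a closed and possibly empty union of boundary faces. Periodic boundary conditions are also allowed. For a measurable wave speed $0<c_{\min}\le c(x)\le c_{\max}$, set $a(u,v):=(c^2\nabla u,\nabla v)$ and $|v|_a:=a(v,v)^{1/2}$. We consider
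\begin{equation}\label{wave}
(\ddot u,v)+a(u,v)=(f,v)\quad\forall v\in V,\qquad u(0)=u_0,\quad\dot u(0)=v_0,
\end{equation}
and assume throughout that $u\in C^4([0,T];V\cap H^{m+1}(\Omega))$ and $f\in C^2([0,T];L^2(\Omega))$. The sum of these two norms is denoted by $\Q=\Q(u,f)$.

For optimal $L^2$-estimates, and only there, we need the usual \emph{$H^2$-regularity}: the solution $\phi\in V$ of $a(\phi,\cdot)+(\phi,\cdot)=(g,\cdot)$ satisfies $\Vert\phi\Vert_2\le C\Vert g\Vert$.

\subsection{Finite Element Spatial Discretization}

Let $\T$ be a conforming, shape-regular simplicial mesh which resolves $\Gamma_D$, with element diameters $h_K\le h$. It splits into a coarse part, where $h_K\ge h/C_{\rm qu}$, and a fine part, whose union is $\overline{\Omega_{\rm f}}$.

Let $S\subset V$ be a Lagrange finite element space built from a fixed reference element with polynomial space $\widehat P\supset\mathbb P_m$, $m\ge1$. We assume that the nodes carry a quadrature rule with positive weights which is exact for the products $v\chi$ with $v\in\mathbb P_{\max\{m-2,0\}}$ and $\chi\in\widehat P$. This covers linear elements, Gauss--Lobatto elements for $d=1$, and the elements of \cite{CJRT01,GMV18}. The rule defines the mass-lumped scalar product $(\cdot,\cdot)_\T$, whose norm is uniformly equivalent to $\Vert\cdot\Vert$ on $S$. Adjoints and norms of operators on $S$ refer to this scalar product.

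Let $r_S$ be the interpolation at the nodes outside $\Gamma_D$. Define $A:S\to S$, $J:L^2(\Omega)\to S$ and $f_S$ by
\[
(Av,\chi)_\T=a(v,\chi),\qquad(Jg,\chi)_\T=(g,\chi)\qquad\forall\chi\in S,\qquad f_S:=Jf .
\]
Let $\Sc\ne\{0\}$ be spanned by the basis functions of the nodes outside $\overline{\Omega_{\rm f}}$, and let $\lc$ be the maximum of $|v|_a^2/\nT v^2$ over $\Sc\setminus\{0\}$. By scaling, $\lc$ is of order $h^{-2}$.

A \emph{transition function} is a continuous, piecewise linear $\eta:\overline\Omega\to[0,1]$ with $\eta=1$ on $\overline{\Omega_{\rm f}}$. We set
\[
\Pf v:=r_S(\eta v),\qquad\Pc:=I-\Pf,\qquad L:=\Vert\nabla\eta\Vert_{L^\infty(\Omega)} .
\]
Then $\Pf$ is self-adjoint, $0\le\Pf\le I$, and $\Pc$ maps into $\Sc$. The weighted transition of \cite[Sect.~4]{GMS24} is the function $\eta_s$ which equals $\max\{1-j/s,0\}$ at the vertices $j$ edges away from $\overline{\Omega_{\rm f}}$. It satisfies $L\le C/(sh)$. For $s=1$ the transition takes place within a single element.

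\subsection{The LF-LTS($\nu$) Algorithm}

Let $p\ge2$, $0<\nu\le1/2$, and $t_n=n\dt$ for $0\le n\le N:=\lfloor T/\dt\rfloor$, where $N\ge2$. With the Chebyshev polynomials $T_k$ and $U_k$ of the first and second kind, set
\[
\delta:=1+\frac{\nu}{p^2},\qquad\omega:=\frac{2T_p'(\delta)}{T_p(\delta)},\qquad w_k:=\frac{T_k(\delta)\,U_{p-1-k}(\delta)}{T_p'(\delta)},\quad0\le k<p .
\]
The source enters through the differences $\varphi_k(t):=f_S(t+\frac kp\dt)-2f_S(t)+f_S(t-\frac kp\dt)$ and through weights $q_k$. We consider two choices:
\[
q_k:=\frac{p-k}{p^2}\quad\text{(\emph{original weights})},\qquad\qquad q_k:=w_k\quad\text{(\emph{balanced weights})}.
\]

\begin{algorithm}[LF-LTS$(\nu)$]\label{Alg}
Let $1\le n<N$ and let $u^{n-1},u^n\in S$ be given. Set $z_0:=u^n$ and, once $z_k$ is known,
\begin{equation}\label{defg}
g_k:=\Pc f_S(t_n)+\frac{q_k}{w_k}\,\Pf\Big(f_S(t_n)+\frac12\varphi_k(t_n)\Big)-A\Pc u^n-A\Pf z_k .
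\end{equation}
\begin{enumerate}
\item Compute $z_1=z_0+\dfrac{\dt^2}{\delta\omega}\,g_0$.
\item For $k=1,\dots,p-1$, compute
$z_{k+1}=z_k+\dfrac{T_{k-1}(\delta)}{T_{k+1}(\delta)}(z_k-z_{k-1})+\dfrac{2\dt^2}{\omega}\dfrac{T_k(\delta)}{T_{k+1}(\delta)}\,g_k$.
\item Set $u^{n+1}=2z_p-u^{n-1}$.
\end{enumerate}
\end{algorithm}

With the original weights this is \cite[Algorithm~1]{GMS24}, whose coefficient $\gamma^{(k)}_{p,\nu}$ equals $\frac{2p^2}{\omega}\frac{T_k(\delta)}{T_{k+1}(\delta)}\frac{q_k}{w_k}$. The balanced weights drop the last factor. The two choices agree for $p=2$ and in the limit $\nu\to0$. We start from
\begin{equation}\label{start}
u^0=r_Su_0,\qquad u^1=r_S\Big(u_0+\dt\,v_0+\frac{\dt^2}{2}\ddot u(0)\Big),
\end{equation}
where $\ddot u(0)=f(0)+\nabla\cdot(c^2\nabla u_0)$. For the starting value of \cite{GMS24}, see Remark~\ref{RemVar}.

\section{Convergence Theory in the $H^1$-norm}\label{SecConv}

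\subsection{Two-Step Formulation and CFL Condition}

We write $De^n:=(e^{n+1}-e^n)/\dt$ and $D^2e^n:=(e^{n+1}-2e^n+e^{n-1})/\dt^2$, and likewise for functions of $t$. We abbreviate $\sum'\alpha_k:=\alpha_0+2\sum_{k=1}^{p-1}\alpha_k$. Define the polynomials
\[
P(x):=2\Big(1-\frac{T_p(\delta-x/\omega)}{T_p(\delta)}\Big),\qquad\Psi(x):=\frac{P(x)}{x},\qquad\widehat U_k(x):=\frac{U_{p-1-k}(\delta-x/\omega)}{U_{p-1-k}(\delta)} .
\]
For any linear operator $W$, the recurrence of the $U_k$ shows that
\begin{equation}\label{duhamel}
y_0=0,\quad y_1=\tfrac12r_0,\quad y_{k+1}=2Wy_k-y_{k-1}+r_k\quad\Longrightarrow\quad2y_p=\ssum U_{p-1-k}(W)\,r_k .
\end{equation}
The choice $W=\delta-x/\omega$, $y_k=T_k(\delta)-T_k(W)$, $r_k=2xT_k(\delta)/\omega$ gives $\Psi=\sum'w_k\widehat U_k$. Since $\Psi(0)=1$, we have $\sum'w_k=1$, and so $\sum'q_k=1$ for both choices of weights. We also need the rational functions
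\[
\Theta_k:=\frac{1-\widehat U_k}{P},\qquad\Theta:=\ssum w_k\Theta_k,\qquad\Xi:=\ssum(w_k-q_k)\Theta_k .
\]
They satisfy
\begin{equation}\label{scalarid}
\Psi=1-P\Theta,\qquad\frac1{\Psi(x)}=1+x\Theta(x),\qquad P\,\Xi=\ssum(q_k-w_k)\widehat U_k .
\end{equation}
For the balanced weights, $\Xi=0$. Next, let
\[
X:=\dt^2\Pf A,\qquad\widehat X:=\dt^2A^{1/2}\Pf A^{1/2},\qquad\widehat Y:=\dt^2A^{1/2}\Pc A^{1/2},
\]
and
\[
B:=A\Psi(X)=\Psi(X^*)A=A^{1/2}\Psi(\widehat X)A^{1/2}.
\]
The operator $B$ is called $A^{S,p,\nu}$ in \cite{GMS24}. For some fixed $\kappa\in(0,1)$ we impose the CFL condition
\begin{equation}\label{CFL}
\dt^2\lc\le4,\qquad\nT{\widehat X}\le x_*:=2\omega(1-\kappa^2),\qquad\dt^2\nT B\le4(1-\kappa^2).
\end{equation}
The first inequality is the LF condition on the coarse mesh. Since $4p^2{\rm e}^{-\nu}\le2\omega\le4p^2$, the second is essentially the LF condition for the local step $\dt/p$. The third is necessary for stability, up to the margin $\kappa$.

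From now on we assume \eqref{CFL}. The constants $C$ may depend on $\Omega$, $\Gamma_D$, $c$, the reference element, the shape regularity, $C_{\rm qu}$, $T$, $\nu$ and $\kappa$. They never depend on $h$, $\dt$, $p$, $\eta$, $u$, $f$ or the size of the fine elements. Note that $\dt\le Ch$ and
\begin{equation}\label{coarseinv}
\dt\,|v|_a\le2\nT v\quad\forall v\in\Sc,\qquad\nT{\widehat Y}=\dt^2\nT{\Pc^{1/2}A\Pc^{1/2}}\le\dt^2\lc\le4 .
\end{equation}
By Lemma~\ref{LemCheb} in the Appendix, $0<\Psi\le1$ on $[0,x_*]$, and $\Theta_k$, $\Theta$, $\Xi$ are bounded there by $C$. In particular, $|v|_B:=(Bv,v)_\T^{1/2}\le|v|_a$.

The next lemma extends the stability results of \cite{GMS21,CH22} from projections to transition functions; compare also \cite{HS25}.

\begin{lemma}\label{LemCFL}
If $\dt^2\lc\le\nu/(1+\nu)$ and $\dt^2\nT A\le p^2$, then \eqref{CFL} holds for every $\eta$ with $4\kappa^2=\nu/(1+\nu)$. This is the case under the CFL condition of \cite{GMS24}.
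\end{lemma}

\begin{proof}
By Lemma~\ref{LemCheb}, $\nT{\widehat X}\le p^2\le\omega\le x_*$. Since $\dt^2A=\widehat X+\widehat Y$,
\begin{equation}\label{normB}
\dt^2\nT B=\nT{\Psi(\widehat X)^{1/2}(\widehat X+\widehat Y)\Psi(\widehat X)^{1/2}}\le\nT{P(\widehat X)}+\dt^2\lc ,
\end{equation}
and $P\le4-2\nu/(1+\nu)$ on $[0,x_*]$. The condition in \cite{GMS24} implies $3C_0(\dt/h)^2\le\nu/(1+\nu)$ for a constant $C_0$ (there $C_{\rm cont}C_{\rm inv}^2$) with $\lc\le C_0h^{-2}$ and $\nT A\le C_0p^2h^{-2}$.
\end{proof}

The operators $X$, $X^*$, $\widehat X$ and $Z:=\dt^2\Pf^{1/2}A\Pf^{1/2}$ have the same eigenvalues, which lie in $[0,x_*]$. For a rational function $g$ without poles in this interval,
\begin{equation}\label{intertw}
\begin{gathered}
A^{1/2}g(X)=g(\widehat X)A^{1/2},\qquad g(X)\Pf=\Pf\,g(X^*)=\Pf^{1/2}g(Z)\Pf^{1/2},\\
(Pg)(X^*)=\dt^2B\,g(X)\Pf .
\end{gathered}
\end{equation}
Indeed, these identities are clear for polynomials, and $g$ can be replaced by a Hermite interpolant. With extrema taken over $[0,x_*]$, the first two identities give
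\begin{equation}\label{funcalc}
\begin{gathered}
\min|g|\,|v|_a\le|g(X)v|_a\le\max|g|\,|v|_a,\\
\nT{g(X)\Pf v}\le\max|g|\,\nT v,\qquad\dt\,|g(X)\Pf v|_a\le\max|\sqrt x\,g(x)|\,\nT v .
\end{gathered}
\end{equation}

\begin{lemma}\label{LemTwoStep}
The iterates of Algorithm~\ref{Alg} satisfy
\begin{equation}\label{twostep}
D^2u^n+Bu^n=\Psi(X^*)f_S(t_n)+\dt^2B\,\Xi(X)\Pf^2f_S(t_n)+\rho(t_n),
\end{equation}
where $\rho:=\sum_{k=1}^{p-1}q_k\widehat U_k(X^*)\Pf\varphi_k$. Moreover,
\begin{equation}\label{average}
D^2u^n+A\bar u^n=f_S(t_n)+\sum_{k=1}^{p-1}q_k\Pf\varphi_k(t_n)\qquad\text{for}\quad\bar u^n:=\Pc u^n+\Pf\ssum w_kz_k .
\end{equation}
\end{lemma}

\begin{proof}
The functions $y_k:=T_k(\delta)(z_k-u^n)$ satisfy the recurrence in \eqref{duhamel} with $W=\delta$ and $r_k=2\dt^2T_k(\delta)g_k/\omega$. Since $\dt^2D^2u^n=2y_p/T_p(\delta)$, we get $D^2u^n=\sum'w_kg_k$, which is \eqref{average}.

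Let $g_k^0$ denote \eqref{defg} with $u^n$ in place of $z_k$. The same $y_k$ satisfy the recurrence with $W=\delta-X^*/\omega$ and $r_k=2\dt^2T_k(\delta)g_k^0/\omega$. Hence $D^2u^n=\sum'w_k\widehat U_k(X^*)g_k^0$. By \eqref{scalarid}, this reads
\[
D^2u^n=\Psi(X^*)\big(f_S(t_n)-Au^n\big)+(P\,\Xi)(X^*)\Pf f_S(t_n)+\rho(t_n),
\]
and \eqref{intertw} gives \eqref{twostep}.
\end{proof}

We measure defects in the norm $\Vert v\Vert_*:=\nT v+\dt\,|v|_a\le C\Vert v\Vert_1$.

\begin{lemma}\label{LemOp}
For $v\in S$ and $0\le k<p$, we have $\Vert\Theta(X)\Pf v\Vert_*\le C\Vert v\Vert_*$ and
\[
\Vert\Xi(X)\Pf v\Vert_*+\Vert\Psi(X^*)v\Vert_*+p\,q_k\Vert\widehat U_k(X^*)v\Vert_*\le C\nT v .
\]
\end{lemma}

\begin{proof}
By \eqref{coarseinv}, $\dt|\Pf v|_a\le\dt|v|_a+2\nT v$, so the first claim follows from \eqref{funcalc}.

Let $y:=\widehat U_k(X^*)v=v-\dt^2B\,\Theta_k(X)\Pf v$. Then $\nT y\le C\nT v$ by \eqref{CFL} and \eqref{funcalc}. Now write $y=\Pc y+\widehat U_k(X)\Pf v$. We apply \eqref{coarseinv} to the first term, and \eqref{funcalc} with Lemma~\ref{LemCheb}(d) to the second. This gives $\Vert y\Vert_*\le C\frac{p}{p-k}\nT v$. Since $q_k,w_k\le2(p-k)/p^2$, the bounds for $\widehat U_k$ and for $\Psi=\sum'w_k\widehat U_k$ follow.

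In the same way, \eqref{scalarid} and Lemma~\ref{LemCheb}(d) give $\sqrt x\,|P(x)\Xi(x)|\le C$. As $P\ge2\nu/(1+\nu)$ for $x\ge1$, the function $\sqrt x\,\Xi(x)$ is bounded by $C$, and \eqref{funcalc} applies.
\end{proof}

\subsection{Stability in the $H^1$-norm}

The discrete energy controls only $|\cdot|_B$, which can be smaller than $|\cdot|_a$ by a factor of order $p$. The difference lies in the high frequencies of $\widehat X$. We show that these are only weakly coupled to the coarse mesh. The proof solves a Sylvester equation, as in the $\sin\theta$ theorem of Davis and Kahan \cite{DK70}.

\begin{lemma}\label{LemCoupling}
For $R\ge8$, let $F_R$ be the spectral projection of $\widehat X$ for the interval $[R,\infty)$. Then
\[
\nT{F_R\widehat Y}\le C\,\dt\,L\,R^{-1/2}.
\]
\end{lemma}

\begin{proof}
Let $a_K$ be the contribution of the element $K$ to $a$, and let $\eta_K$ be any value of $\eta$ on $K$. The commutator $[A,\Pf]:=A\Pf-\Pf A$ satisfies
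\[
([A,\Pf]v,\chi)_\T=\sum_K\big(a_K((\Pf-\eta_K)v,\chi)-a_K(v,(\Pf-\eta_K)\chi)\big).
\]
Only coarse elements contribute, and $\Vert(\Pf-\eta_K)v\Vert_{L^2(K)}\le ChL\Vert v\Vert_{L^2(K)}$. The inverse inequality thus gives $\dt^2\nT{[A,\Pf]}\le C\dt^2L/h\le C\dt\,L$.

Let $\Pi_0$ be the orthogonal projection onto $\Sc$ and $M:=\dt\,\Pc A^{1/2}$. From $\Pc A=\Pi_0A\Pi_0\Pc+\Pi_0[A,\Pf]$ we obtain
\[
M\widehat X=\big(\dt^2\Pi_0A\Pi_0\Pf\big)M+\dt^2\Pi_0[A,\Pf]\big(\dt\,\Pf A^{1/2}\big).
\]
The first operator in parentheses has norm at most $4$, and $\nT{\dt\,\Pf A^{1/2}v}^2\le(\widehat Xv,v)_\T$. We multiply from the right by $\widehat X^{-1}F_R$, the inverse being taken on the range of $F_R$, and find
\[
\nT{MF_R}\le\frac4R\nT{MF_R}+C\,\dt\,L\,R^{-1/2}.
\]
Since $R\ge8$, the first term can be absorbed. Finally, $\widehat Y=\dt A^{1/2}M$ and $M$ maps into $\Sc$. Hence $\nT{F_R\widehat Y}=\nT{\widehat YF_R}\le2\nT{MF_R}$ by \eqref{coarseinv}.
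\end{proof}

\begin{theorem}\label{TheoStab}
Let $e^0,\dots,e^N\in S$ satisfy $D^2e^n+Be^n=d^n$ for $1\le n<N$, and set
\[
\Lambda:=1+\min\{p,\sqrt L\}.
\]
Then, for all $n$,
\begin{align}
\nT{e^n}&\le C\big(\nT{e^0}+\nT{De^0}+\max\nolimits_k\nT{d^k}\big),\label{stab0}\\
|e^n|_B&\le C\big(|e^0|_B+\nT{De^0}+\max\nolimits_k\nT{d^k}\big),\label{stabB}\\
|e^n|_a&\le C\Lambda\big(|e^0|_a+\Vert De^0\Vert_*+\max\nolimits_k\Vert d^k\Vert_*\big).\label{stab1}
\end{align}
If $e^0=0$, then also
\begin{equation}\label{stab2}
|e^n|_a\le C\big(|e^1|_a+\dt^{-2}\nT{e^1}+\max\nolimits_k\Vert d^k\Vert_*+\max\nolimits_k\nT{Dd^k}\big).
\end{equation}
\end{theorem}

\begin{proof}
For $\lambda=4\sin^2(\vartheta/2)$, $0\le\vartheta<\pi$, the scalar recurrence $y^{n+1}-2y^n+y^{n-1}+\lambda y^n=r^n$ has the solution
\begin{equation}\label{voc}
y^n=\frac{\cos((n-\frac12)\vartheta)}{\cos(\vartheta/2)}\,y^0+\frac{\sin n\vartheta}{\sin\vartheta}\,(y^1-y^0)+\sum_{k=1}^{n-1}\frac{\sin((n-k)\vartheta)}{\sin\vartheta}\,r^k .
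\end{equation}
For the eigenvalues $\lambda$ of $\dt^2B$ we have $\cos(\vartheta/2)\ge\kappa$, and hence $|\sin j\vartheta/\sin\vartheta|\le\min\{j,(\kappa\sqrt\lambda)^{-1}\}$. This gives the standard estimates \eqref{stab0} and \eqref{stabB}.

Now let $y^n:=A^{1/2}e^n$, so that $|e^n|_a=\nT{y^n}$ and $|e^n|_B=\nT{\Psi(\widehat X)^{1/2}y^n}$. By \eqref{scalarid}, $1/\Psi(x)\le1+Cx$. Since $x_*\le4p^2$, it follows that
\begin{equation}\label{low}
|e^n|_a\le Cp\,|e^n|_B\qquad\text{and}\qquad\nT{(I-F_R)y^n}\le CR^{1/2}|e^n|_B .
\end{equation}
From $\dt^2A=\widehat X+\widehat Y$ we get
\begin{equation}\label{yeq}
y^{n+1}-2y^n+y^{n-1}+P(\widehat X)y^n=\dt^2A^{1/2}d^n-\widehat Y\Psi(\widehat X)y^n .
\end{equation}
On the range of $F_R$, the eigenvalues of $P(\widehat X)$ keep the distance $2\nu/(1+\nu)$ from $0$ and $4$, by Lemma~\ref{LemCheb}(b). For these eigenvalues all coefficients in \eqref{voc} are bounded by $C$. We apply $F_R$ to \eqref{yeq} and use Lemma~\ref{LemCoupling}, the bound $\nT{\Psi(\widehat X)y^k}\le|e^k|_B$ and $n\dt\le T$:
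\[
\nT{F_Ry^n}\le C\big(|e^0|_a+\dt\,|De^0|_a+\dt\max\nolimits_k|d^k|_a+LR^{-1/2}\max\nolimits_k|e^k|_B\big).
\]
Together with \eqref{stabB} and the second estimate in \eqref{low}, the choice $R=8+L$ gives \eqref{stab1} with the factor $1+\sqrt L$. The first estimate in \eqref{low} gives it with the factor $p$.

For \eqref{stab2} we take $R=8$ and treat $r^k:=F_8\widehat Y\Psi(\widehat X)y^k$ by summation by parts in \eqref{voc}. The partial sums of $\sin j\vartheta/\sin\vartheta$ are bounded by $1/(\sin\vartheta\sin(\vartheta/2))\le C$. Since $r^0=0$, the contribution of the $r^k$ is at most $C\sum_k\nT{r^{k+1}-r^k}\le C\max_k|De^k|_B$. Also $|e^n|_B\le T\max_k|De^k|_B$. Thus
\[
|e^n|_a\le C\big(|e^1|_a+\max\nolimits_k\Vert d^k\Vert_*+\max\nolimits_k|De^k|_B\big).
\]
We estimate the last term by applying \eqref{stabB} to the sequence $De^n$. Its initial values are $De^0=e^1/\dt$ and $D^2e^1=d^1-Be^1$, and $|De^0|_B+\nT{Be^1}\le6\dt^{-2}\nT{e^1}$ by \eqref{CFL}.
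\end{proof}

\subsection{Main Convergence Results}

We compare $u^n$ with an elliptic projection of $u$ which accounts for mass-lumping. Let $E(v,\chi):=(v,\chi)-(r_Sv,\chi)_\T$ and define $\theta(t)\in S$ by
\begin{equation}\label{deftheta}
a(\theta,\chi)+(\theta,\chi)=a(u-r_Su,\chi)+E(\ddot u,\chi)\qquad\forall\chi\in S .
\end{equation}
By \eqref{wave}, the function $\tilde u:=r_Su+\theta$ satisfies
\begin{equation}\label{Autilde}
A\tilde u=f_S-r_S\ddot u-J\theta .
\end{equation}

\begin{lemma}\label{LemTheta}
For $0\le\ell\le2$, we have $\Vert\partial_t^\ell\theta\Vert_1+h\nT{A\partial_t^\ell\theta}\le Ch^m\Q$. Under $H^2$-regularity, $\Vert\partial_t^\ell\theta\Vert\le Ch^{m+1}\Q$.
\end{lemma}

\begin{proof}
We may differentiate \eqref{deftheta} twice in time, so it suffices to bound $\theta$ in terms of $\Q_0:=\Vert u\Vert_{m+1}+\Vert\ddot u\Vert_{m+1}$. By elementwise interpolation and inverse estimates and Lemma~\ref{LemQuad}, the right-hand side of \eqref{deftheta} is at most $Ch^{m-1+j}\Q_0\Vert\chi\Vert_j$ for $j=0,1$. This gives the first claim.

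For the second, let $\zeta:=\tilde u-u$, $a_1:=a+(\cdot,\cdot)$, and let $\phi\in V$ solve $a_1(\phi,\cdot)=(\zeta,\cdot)$. By \eqref{deftheta} and Lemma~\ref{LemQuad} with $j=2$,
\[
\Vert\zeta\Vert^2=a_1(\zeta,\phi-r_S\phi)+E(\ddot u,r_S\phi)-(u-r_Su,r_S\phi)\le Ch^{m+1}\Q_0\Vert\phi\Vert_2 .
\]
The claim follows since $\Vert\phi\Vert_2\le C\Vert\zeta\Vert$ and $\theta=\zeta+u-r_Su$.
\end{proof}

The leading term of the error will be $\dt^2\sigma$, where
\begin{equation}\label{defsigma}
\sigma(t):=\Theta(X)\Pf\,r_S\ddot u(t)-\Xi(X)\Pf^2f_S(t).
\end{equation}
If $A$ is invertible, then $\dt^2\Theta(X)\Pf=B^{-1}-A^{-1}$. This difference is also central to the $L^2$-theory in \cite{GMS21,GMS24}.

We say that $u$ \emph{starts from rest} if $u_0=v_0=f(0)=\dot f(0)=0$ and if $(\dot u,\dot f)$ has the regularity assumed for $(u,f)$. We set
\[
\E:=(h^m+\dt^2)\,\Q(u,f),\qquad\E':=(h^m+\dt^2)\,\Q(\dot u,\dot f).
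\]

\begin{theorem}\label{TheoExp}
Assume \eqref{CFL}. For both choices of weights, every $\eta$ and $0\le n\le N$,
\begin{equation}\label{expansion}
\Vert u(t_n)-u^n-\dt^2\sigma(t_n)\Vert_1\le C\Lambda\big(\E+\dt^2|\sigma(0)|_a\big).
\end{equation}
If $u$ starts from rest, the right-hand side can be replaced by $C(\E+\E')$. Under $H^2$-regularity, and for any initial data,
\begin{equation}\label{L2est}
\Vert u(t_n)-u^n\Vert\le C(h^{m+1}+\dt^2)\,\Q .
\end{equation}
\end{theorem}

\begin{proof}
Let $\hat u:=\tilde u-\dt^2\sigma$ and $e^n:=u^n-\hat u(t_n)$. By \eqref{scalarid} and \eqref{intertw}, $\dt^2B\,\Theta(X)\Pf=I-\Psi(X^*)$. With \eqref{Autilde} and $B=\Psi(X^*)A$, this gives
\[
B\hat u=\Psi(X^*)(f_S-J\theta)-r_S\ddot u+\dt^2B\,\Xi(X)\Pf^2f_S .
\]
We subtract this from \eqref{twostep} and obtain
\begin{equation}\label{erreq}
D^2u^n+Be^n=\big(r_S\ddot u+\Psi(X^*)J\theta+\rho\big)(t_n).
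\end{equation}
Hence $D^2e^n+Be^n=d(t_n)$, where
\[
d:=r_S(\ddot u-D^2u)+\rho+\dt^2D^2\sigma+\Psi(X^*)J\theta-D^2\theta\qquad\text{on }[\dt,T-\dt].
\]
By Lemma~\ref{LemOp}, $\Vert\partial_t^\ell\sigma\Vert_*\le C\Q$ for $\ell\le2$. The same lemma and $\nT{\varphi_k}\le C\dt^2\Q$ give $\Vert\rho\Vert_*\le C\dt^2\Q$. So the first three terms of $d$ are bounded by $C\dt^2\Q$ in $\Vert\cdot\Vert_*$. By Lemmas~\ref{LemOp} and \ref{LemTheta}, $\Vert d\Vert_*\le C\E$. From \eqref{start},
\[
e^0=-\theta(0)+\dt^2\sigma(0),\qquad De^0=\frac{u^1-r_Su(\dt)}{\dt}+\dt^2D\sigma(0)-D\theta(0).
\]
The first two terms of $De^0$ are bounded by $C\dt^2\Q$ in $\Vert\cdot\Vert_*$. Therefore
\begin{equation}\label{initerr}
\nT{e^0}+\Vert De^0\Vert_*\le C\E,\qquad|e^0|_a\le C\E+\dt^2|\sigma(0)|_a .
\end{equation}
Now $u(t_n)-u^n-\dt^2\sigma(t_n)=(u-\tilde u)(t_n)-e^n$ and $\Vert u-\tilde u\Vert_1\le C\E$. Thus \eqref{stab0} and \eqref{stab1} prove \eqref{expansion}.

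Under $H^2$-regularity, all terms containing $\theta$ are bounded by $Ch^{m+1}\Q$ in $\nT\cdot$. Then \eqref{stab0} and $\nT\sigma\le C\Q$ prove \eqref{L2est}.

Finally, let $u$ start from rest. By \eqref{wave}, $\partial_t^\ell u(0)=0$ for $\ell\le3$. Hence $u^0=u^1=0$, $\hat u(0)=\partial_t\hat u(0)=0$, and $\nT{\partial_t^2\hat u}\le C\E$ on $[0,\dt]$. It follows that $e^0=0$ and $\nT{e^1}\le C\dt^2\E$, while $|e^1|_a\le\Vert De^0\Vert_*\le C\E$. The derivative $\dot d$ is the defect which belongs to $(\dot u,\dot f)$, so $\nT{Dd}\le C\E'$. We conclude with \eqref{stab2} in place of \eqref{stab1}.
\end{proof}

It remains to determine the size of $\sigma$. Set
\[
\mathcal G(t):=\dt^2\Vert\ddot u(t)\nabla\eta\Vert .
\]
For the balanced weights, let $\mathcal F:=0$. For the original weights, we assume
\begin{equation}\label{fcond}
f\in C^0([0,T];H^{m+1}(\Omega)),\qquad f(t)=0\ \text{ on }\Gamma_D\cap\supp\eta,
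\end{equation}
and let $\mathcal F(t):=\dt^2\Vert f(t)\nabla\eta\Vert+(h^m+\dt^2)\Vert f(t)\Vert_{m+1}$.

\begin{theorem}\label{TheoMain}
Assume \eqref{CFL}, and assume \eqref{fcond} if the original weights are used. Then, for $0\le n\le N$,
\[
C^{-1}\mathcal G(t_n)-C\big(\mathcal F(t_n)+\mathcal R\big)\ \le\ \Vert u(t_n)-u^n\Vert_1\ \le\ C\big(\mathcal G(t_n)+\mathcal F(t_n)+\mathcal R\big)
\]
with $\mathcal R:=\Lambda\big(\E+\mathcal G(0)+\mathcal F(0)\big)$. If $u$ starts from rest, the same holds with $\mathcal R:=\E+\E'$. The constant $C$ is independent of $n$, $h$, $\dt$, $p$ and $\eta$.
\end{theorem}

\begin{proof}
We first show that every $v\in H^2(\Omega)$ which vanishes on $\Gamma_D\cap\supp\eta$ satisfies
\begin{equation}\label{leibniz}
\Vert\nabla(\Pf r_Sv)-v\nabla\eta\Vert\le C\Vert v\Vert_2,\qquad\Vert\nabla(\Pf^2r_Sv)\Vert\le C\big(\Vert v\nabla\eta\Vert+\Vert v\Vert_2\big).
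\end{equation}
Only elements $K\subset\supp\eta$ contribute. Let $r_K$ be the interpolation at all nodes of such an element, and $v_K$ the mean of $v$ over $K$. On $K$,
\[
\Pf^jr_Sv=v_K\,r_K(\eta^j)+r_K\big(\eta^j(v-v_K)\big),\qquad j=1,2 .
\]
We have $\Vert v-v_K\Vert_{L^\infty(K)}\le Ch_K|K|^{-1/2}\Vert v\Vert_{H^2(K)}$. Hence both the gradient of the last term and $(v-v_K)\nabla\eta$ are bounded in $L^2(K)$ by $C\Vert v\Vert_{H^2(K)}$. Since $r_K\eta=\eta$ and $|\nabla r_K(\eta^2)|\le C|\nabla\eta|$, \eqref{leibniz} follows.

By Lemma~\ref{LemCheb}(c), $1/36\le\Theta\le C$. So \eqref{funcalc} and \eqref{leibniz} give
\[
C^{-1}\mathcal G-C\E\le\dt^2|\Theta(X)\Pf r_S\ddot u|_a\le C\mathcal G+C\E .
\]
For the original weights, we split $f_S=r_Sf+(f_S-r_Sf)$. By Lemma~\ref{LemQuad}, $\nT{f_S-r_Sf}\le Ch^{m-1}\Vert f\Vert_{m+1}$. With \eqref{funcalc}, Lemma~\ref{LemOp}, \eqref{leibniz} and $\dt\le Ch$, we get
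\[
\dt^2|\Xi(X)\Pf^2f_S|_a\le C\dt^2|\Pf^2r_Sf|_a+C\dt\,\nT{f_S-r_Sf}\le C\mathcal F .
\]
For the balanced weights this term is zero. The assertion now follows from \eqref{defsigma} and Theorem~\ref{TheoExp}.
\end{proof}

\begin{corollary}\label{CorOpt}
Let $\eta=\eta_s$ with $sh\ge\ell_0>0$, and assume \eqref{CFL}. With the balanced weights,
\[
\max_{0\le n\le N}\Vert u(t_n)-u^n\Vert_1\le C(h^m+\dt^2)\,\Q ,
\]
where $C$ depends on $\ell_0$ but not on $p$. Under \eqref{fcond}, the same holds for the original weights, with $\Q+\max_t\Vert f(t)\Vert_{m+1}$ in place of $\Q$.
\end{corollary}

\begin{proof}
Here $L\le C/\ell_0$. Hence $\Lambda\le C$, $\mathcal G\le C\dt^2\Vert\ddot u\Vert$ and $\Vert f\nabla\eta\Vert\le C\Vert f\Vert$.
\end{proof}

\begin{remark}
Let $p$ be bounded, or let $u$ start from rest. Since $H^2(\Omega)\subset L^\infty(\Omega)$, Theorem~\ref{TheoMain} gives the error ${\cal O}(h^m+\dt^2(1+\Vert\nabla\eta\Vert))$. If the transition layer has volume ${\cal O}(sh)$, then $\Vert\nabla\eta_s\Vert={\cal O}((sh)^{-1/2})$. If instead $d\ge2$ and the fine region has diameter ${\cal O}(h)$, then $\Vert\nabla\eta_1\Vert={\cal O}(1)$, and $s=1$ is already optimal.
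\end{remark}

\begin{remark}\label{RemVar}
The starting value in \cite{GMS24} has $J\ddot u(0)$ in place of $r_S\ddot u(0)$. By Theorem~\ref{TheoStab} and Lemma~\ref{LemQuad}, this changes $u^n$ by at most $C\Lambda(\E+\dt^2|J\ddot u(0)|_a)$ in $H^1$. The operator $J$ takes local averages, so it is bounded on $V$ when neighbouring elements have comparable size. The two starting values coincide in all examples of Section~\ref{SecEx}.

The ``split-LFC'' treatment of the source from \cite{CH24} is \eqref{twostep} with $\Xi=0$ and $\rho=0$. Theorems~\ref{TheoExp} and \ref{TheoMain} therefore hold for it with $\mathcal F=0$.
\end{remark}

\section{Optimal $H^1$ Convergence without a Transition Layer}\label{SecNoLayer}

With $s\sim1/h$, the local steps are taken on a fixed fraction of the domain. We give two ways to avoid this cost. Both work for every $\eta$, in particular for $s=1$.

The first leaves Algorithm~\ref{Alg} unchanged and outputs the average $\bar u^n$ of the local steps from \eqref{average}. Averages over the fast motion are also used, inside the force, by the mollified impulse method \cite{GSS98}.

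\begin{theorem}\label{TheoAvg}
Assume \eqref{CFL}. For both choices of weights, every $\eta$ and $1\le n<N$,
\[
\Vert\nabla(u(t_n)-\bar u^n)\Vert\le C\big(\E+\dt^2|\sigma(0)|_a\big).
\]
The last term is zero if $\ddot u(0)$ and $f(0)$ vanish on $\supp\eta$.
\end{theorem}

\begin{proof}
Let $v:=\bar u^n-\tilde u(t_n)$. By \eqref{average}, \eqref{Autilde} and \eqref{erreq}, $Av=Be^n+r$ with
\[
r:=\Big(\sum_{k=1}^{p-1}q_k\Pf\varphi_k-\rho+(I-\Psi(X^*))J\theta\Big)(t_n),\qquad\nT r\le C\E .
\]
The function $r$ lies in the range of $A$, so it is orthogonal to the constants if they belong to $S$. Poincar\'e's inequality thus gives $(r,v)_\T\le C\E|v|_a$. Moreover, $(Be^n,v)_\T\le|e^n|_B|v|_a$. Hence $|v|_a\le|e^n|_B+C\E$, and we conclude with \eqref{stabB} and \eqref{initerr}.
\end{proof}

The second way needs no condition on the initial data. In \eqref{defg}, the coarse \emph{values} are frozen during the local steps. We freeze the coarse \emph{accelerations} instead.

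\begin{algorithm}[Reversed LF-LTS$(\nu)$]\label{AlgRev}
Apply Algorithm~\ref{Alg} with the starting values \eqref{start}, but replace \eqref{defg} by
\[
g_k:=\Pc\big(f_S(t_n)-Au^n\big)+\Pf\Big(f_S(t_n)+\frac12\varphi_k(t_n)-Az_k\Big).
\]
\end{algorithm}

This method is fully explicit. Each local step uses the rows of $A$ at the nodes with $\eta>0$, whereas Algorithm~\ref{Alg} uses the corresponding columns. The cost is therefore the same.

\begin{theorem}\label{TheoRev}
Assume \eqref{CFL}. For every $\eta$, the iterates of Algorithm~\ref{AlgRev} satisfy
\[
\max_{0\le n\le N}\Vert u(t_n)-u^n\Vert_1\le C(h^m+\dt^2)\,\Q ,
\]
with $C$ independent of $p$ and $\eta$. Under $H^2$-regularity, \eqref{L2est} holds as well.
\end{theorem}

\begin{proof}
The proof of Lemma~\ref{LemTwoStep}, now with $W:=\delta-X/\omega$, gives
\[
D^2u^n=\Psi(X)\big(f_S(t_n)-Au^n\big)+\tilde\rho^n,\qquad\tilde\rho^n:=\frac1{T_p'(\delta)}\sum_{k=1}^{p-1}U_{p-1-k}(W)\Pf\psi_k ,
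\]
where $\psi_k:=T_k(\delta)\varphi_k(t_n)$. Let $\mathcal K:=\Theta(X)\Pf$. Then $\nT{\mathcal K}\le C$, and $\Psi(X)^{-1}=I+\Theta(X)X=I+\dt^2\mathcal KA$.

We first show that $\nT{\Psi(X)^{-1}\tilde\rho^n}\le C\dt^2\Q$. Write $\delta=\cosh(\alpha/p)$, so that $0<\alpha\le1$. Then $\psi_k=\psi(k/p)$ for
\[
\psi(y):=\cosh(\alpha y)\big(f_S(t_n+y\dt)-2f_S(t_n)+f_S(t_n-y\dt)\big).
\]
We have $\psi(0)=\psi'(0)=0$ and $\nT{\psi''}\le C\dt^2\Q$ on $[0,1]$. Hence all $\psi_k$ are bounded by $C\dt^2\Q$, while $\psi_1$ and $\psi_{k+1}-2\delta\psi_k+\psi_{k-1}$ are bounded by $Cp^{-2}\dt^2\Q$. Formula \eqref{duhamel} for $y_k=\Pf\psi_k$ reads
\[
T_p(\delta)X\tilde\rho^n=\Pf\psi_p-U_{p-1}(W)\Pf\psi_1-\sum_{k=1}^{p-1}U_{p-1-k}(W)\Pf(\psi_{k+1}-2\delta\psi_k+\psi_{k-1}).
\]
On $[-\delta,\delta]$ we have $|U_j|\le2p$ for $j<p$, and $T_p'(\delta)\ge p^2$. So \eqref{funcalc} bounds both $\tilde\rho^n$ and $\Theta(X)X\tilde\rho^n$ by $C\dt^2\Q$, as claimed.

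Now let $\zeta^n:=u^n-\tilde u(t_n)$ and $e^n:=\Psi(X)^{-1}\zeta^n=\zeta^n+\dt^2\mathcal KA\zeta^n$. Then $Be^n=A\zeta^n$, and by \eqref{Autilde},
\[
D^2e^n+Be^n=\big(r_S(\ddot u-D^2u)+J\theta-D^2\theta-\dt^2\mathcal KD^2A\tilde u\big)(t_n)+\Psi(X)^{-1}\tilde\rho^n .
\]
Again by \eqref{Autilde}, $\nT{\partial_t^2A\tilde u}\le C\Q$. The right-hand side is thus bounded in $\nT\cdot$ by $C\E_0$, where $\E_0:=\dt^2\Q+\max_{\ell\le2,\,t}\Vert\partial_t^\ell\theta(t)\Vert$.

As in the proof of Theorem~\ref{TheoExp}, $\zeta^0=-\theta(0)$ and $\nT{D\zeta^0}\le C\E_0$. Moreover, $u^1$ is the value at $\dt$ of the quadratic Taylor polynomial of $r_Su=\tilde u-\theta$. The bound for $\partial_t^2A\tilde u$ and Lemma~\ref{LemTheta} therefore give $\nT{AD\zeta^0}\le C(\dt+h^{m-1})\Q$ and $\nT{A\zeta^0}\le Ch^{m-1}\Q$. Hence
\[
\nT{e^0}+\nT{De^0}\le C\E_0,\qquad|e^0|_B^2=|\zeta^0|_a^2+\dt^2(\mathcal KA\zeta^0,A\zeta^0)_\T\le C\E^2 .
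\]
By \eqref{stab0} and \eqref{stabB}, $\nT{e^n}\le C\E_0$ and $|e^n|_B\le C\E$. Finally,
\[
|\zeta^n|_a=\nT{\Psi(\widehat X)A^{1/2}e^n}\le|e^n|_B,\qquad\nT{\zeta^n}=\nT{e^n-\dt^2\mathcal KBe^n}\le C\nT{e^n},
\]
and both assertions follow from Lemma~\ref{LemTheta}.
\end{proof}

\section{Examples}\label{SecEx}

All three examples concern Algorithm~\ref{Alg} with $d=1$, $c\equiv1$ and $T=1$. We write $\alpha\asymp\beta$ if $\alpha/\beta$ lies between two positive constants. In the first two examples, $\Omega=(0,1)$ with Dirichlet conditions and $m=2$. The coarse and fine meshes are uniform, with sizes $h$ and $h/p$, and the ratio $\dt/h$ is fixed and small enough for Lemma~\ref{LemCFL}.

\subsection{Order Reduction without a Source}

Let $p$ be fixed, $\Omega_{\rm f}=(1/2,1)$, $\eta=\eta_s$ with $sh\le1/4$, and $u=\sin(\pi t)\sin(\pi x)$. Then $f=0$ and $\mathcal G(t)\asymp h^2(sh)^{-1/2}\sin(\pi t)$. Since $\mathcal G(0)=0$ and $\Lambda\le1+p$, Theorem~\ref{TheoMain} gives
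\[
C^{-1}h^2(sh)^{-1/2}-Ch^2\le\max_n\Vert u(t_n)-u^n\Vert_1\le Ch^2(sh)^{-1/2}.
\]
For fixed $s$, the order is exactly $3/2$. The error is ${\cal O}(h^2)$ if and only if $sh$ is bounded away from zero.

\subsection{A Source at the Dirichlet Boundary}

The boundary condition in \eqref{fcond} cannot be dropped for the original weights. Let $p=3$, $\Omega_{\rm f}=(0,1/2)$, $f=1$ and $u=x(1-x)/2$, and let $\eta$ be arbitrary. Then $u^0=u^1=u\in S$, $Au=f_S$ and $\rho=0$. We have $q_0=w_0$, $\widehat U_1(x)=1-x/(\delta\omega)$ and $\widehat U_2=1$. Hence $(P\,\Xi)(x)=-\gamma x$ with
\[
\gamma:=\frac{2(q_1-w_1)}{\delta\omega}=\frac{4(\delta^2-1)}{9\delta\omega(4\delta^2-1)}>0 .
\]
By Lemma~\ref{LemTwoStep}, the error at $n=2$ is $u-u^n=\gamma\dt^4A\Pf^2f_S$. On the first element, $\Pf^2f_S$ has the nodal values $0,1,1$, so $A\Pf^2f_S=36/h^2$ at its midpoint $h/6$. The error vanishes at $0$, and therefore its $H^1$-norm is at least
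\[
36\gamma\,\dt^4h^{-2}(h/6)^{-1/2}\asymp h^{3/2}.
\]
No transition layer removes this term, although its constant $\gamma={\cal O}(\nu)$ is small in practice. With the balanced weights the method reproduces $u$ exactly.

\subsection{Resonance with the Fine Mesh}

The last example shows that the factor $\Lambda$ is attained. Let $\Omega=\mathbb R/\mathbb Z$, $m=1$, $\eta=\eta_1$, $f=1$ and $u=t^2/2$. For $\dt\asymp h$, Theorem~\ref{TheoMain} bounds the $H^1$-error by $C\min\{p,h^{-1/2}\}\,h$.

\begin{theorem}\label{TheoRes}
There is an absolute constant $C_1$ with the following property. For all integers $p\ge C_1$ and $M\ge C_1p^2$, there is a mesh with $h\asymp1/M$ on which $\dt=h/2$ satisfies \eqref{CFL} with $\kappa^2=1/5$ and, for both choices of weights,
\[
\max_n\Vert u(t_n)-u^n\Vert_1\ge C_1^{-1}p\,h .
\]
In particular, for $p\asymp h^{-1/2}$ the $H^1$-error has the exact order $h^{1/2}$.
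\end{theorem}

\begin{proof}
The mesh consists of $M$ equal cells. Each cell has one fine element of length $\varepsilon\dt$, followed by two coarse elements of lengths $\dt$ and $2\dt=h$. We choose $\varepsilon\asymp p^{-2}$ below. A direct computation gives $\dt^2\lc=1$.

\emph{Reduction to one cell.} In the proof of Theorem~\ref{TheoExp} we now have $\theta=0$ and $d=0$. The function $\sigma=(\Theta-\Xi)(X)\eta$ is constant in time, and $1/72\le\Theta-\Xi=\sum'q_k\Theta_k$ by Lemma~\ref{LemCheb}. Thus
\[
u^n-u(t_n)=\dt^2(v^n-\sigma),\qquad D^2v^n+Bv^n=0,\qquad v^0=v^1=\sigma .
\]
All $v^n$ are cell-periodic, and $X$ and $B$ annihilate constants. So we work with cell-periodic functions modulo constants. We normalize them to vanish at the coarse nodes, and describe them by their values $(v_-,v_+)$ at the two ends of the fine element. Then $\eta=(1,1)$ and $|v|_a^2\asymp h^{-2}a_0(v,v)$, where
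\[
a_0(v,v):=\tfrac12v_-^2+\varepsilon^{-1}(v_+-v_-)^2+v_+^2 .
\]
The eigenpairs $(x_i,\phi_i)$, $i=1,2$, of $X$ on this space are those of $a_0$ with respect to the masses $1+\varepsilon/2$ and $(1+\varepsilon)/2$. We normalize $a_0(\phi_i,\phi_i)=1$ and set $\beta_i:=a_0(\eta,\phi_i)$. As $\varepsilon\to0$,
\[
\begin{aligned}
x_1&\to1,&\phi_1&\to\sqrt{2/3}\,(1,1),&\beta_1&\to\sqrt{3/2},\\
\varepsilon x_2&\to3,\quad&\varepsilon^{-1/2}\phi_2&\to\tfrac13(-1,2),\quad&\varepsilon^{-1/2}\beta_2&\to\tfrac12 .
\end{aligned}
\]
The scaled mass of a coarse node is $3/2$, so $\dt^2\Pc Av=\frac23a_0(v,\eta)\eta$ modulo constants. Let $y_i^n:=\Psi(x_i)^{1/2}a_0(v^n,\phi_i)$. Since $\dt^2B=P(X)+\dt^2\Pc A\Psi(X)$, we get $y^{n+1}-2y^n+y^{n-1}+\mathbf By^n=0$ with
\[
\mathbf B:=\operatorname{diag}\big(P(x_1),P(x_2)\big)+\tfrac23\,\mathbf b\mathbf b^\top,\qquad\mathbf b_i:=\Psi(x_i)^{1/2}\beta_i .
\]

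\emph{Choice of $\varepsilon$.} By Lemma~\ref{LemCheb}(b), $\mathbf B_{11}=\Psi(x_1)(x_1+\frac23\beta_1^2)\in[1.4,2.1]$ for small $\varepsilon$. Moreover, $\mathbf B_{22}=P(x_2)+{\cal O}(\varepsilon)$. The eigenvalue $x_2$ is continuous and monotone in $\varepsilon$, and it runs through $[\omega/2,\omega]$ for values $\varepsilon\asymp p^{-2}$. For large $p$, $T_p$ takes both values $\pm1$ on $[\delta-1,\delta-\frac12]$. Since $T_p(\delta)\le2$, the number $P(x_2)$ then takes a value $\le1$ and a value $\ge3$. Hence there is $\varepsilon\asymp p^{-2}$ with $x_2\in[\omega/2,\omega]$ and $\mathbf B_{11}=\mathbf B_{22}$. For this $\varepsilon$,
\[
P(x_2)\in[1.3,2.1],\qquad\Psi(x_2)\asymp p^{-2},\qquad\mathbf B_{12}\asymp p^{-2}.
\]
The fine nodes of different cells are not coupled, so the eigenvalues of $X$ on all of $S$ are $0$, $x_1$ and $x_2$. By \eqref{normB}, $\dt^2\nT B\le3.1$, and \eqref{CFL} holds. Since $P(x_1),P(x_2)\ge1/2$, we have $\Theta_k(x_i)\le4$. Thus $a_0(\sigma,\sigma)\le16\,a_0(\eta,\eta)=24$ and $y_1^0\asymp1$.

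\emph{Growth of the high mode.} The matrix $\mathbf B$ has the eigenvectors $(1,\pm1)$ and the eigenvalues $\mathbf B_{11}\pm\mathbf B_{12}=4\sin^2(\vartheta_\pm/2)$. Here $\vartheta_\pm\in[1,2]$ and $\vartheta_+-\vartheta_-\asymp p^{-2}$. By \eqref{voc},
\[
y_2^n=\alpha_+\cos((n-\tfrac12)\vartheta_+)-\alpha_-\cos((n-\tfrac12)\vartheta_-),\qquad\alpha_\pm:=\frac{y_1^0\pm y_2^0}{2\cos(\vartheta_\pm/2)} .
\]
Summing the geometric series gives
\[
\frac1N\sum_{n=1}^N(y_2^n)^2=(\alpha_+^2+\alpha_-^2)\Big(\frac12+{\cal O}\Big(\frac{p^2}N\Big)\Big),\qquad\alpha_+^2+\alpha_-^2\ge\frac12(y_1^0)^2 .
\]
Since $N\ge M\ge C_1p^2$, there is an $n$ with $|y_2^n|\ge y_1^0/3$. For this $n$, the norm $a_0(v^n,v^n)^{1/2}\ge\Psi(x_2)^{-1/2}|y_2^n|$ is at least a constant times $p$. The assertion follows from $|u^n-u(t_n)|_a\asymp h\,a_0(v^n-\sigma,v^n-\sigma)^{1/2}$.
\end{proof}

\appendix
\section{Appendix}

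We collect the estimates for Chebyshev polynomials and for mass-lumping. Bounds of the type (a) and (b) below are known from \cite{CHS20,GMS21}; we include the short proof.

\begin{lemma}\label{LemCheb}
Let $\nu_0:=2\nu/(1+\nu)$, $0\le k<p$ and $0\le x\le x_*$. Then:
\begin{enumerate}
\item[(a)] $1+\nu\le T_p(\delta)\le2$, \ $k+1\le U_k(\delta)\le2(k+1)$, \ $p^2\le2p^2{\rm e}^{-\nu}\le\omega\le2p^2$, \ and $w_k\le2(p-k)/p^2$;
\item[(b)] $1-x/4\le\Psi(x)\le1$ and $P(x)\le4-\nu_0$; if $x\ge1$, then $P(x)\ge\nu_0$;
\item[(c)] $0\le\Theta_k(x)\le2/\nu_0$ and $\Theta(x)\ge1/36$;
\item[(d)] $|\widehat U_k(x)|\le1$ and $\sqrt x\,|\widehat U_k(x)|\le2p/(\kappa(p-k))$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use three standard facts \cite{Rivlin}. First, $T_j'=jU_{j-1}$, $T_j'(1)=j^2$ and $T_j''(1)=j^2(j^2-1)/3$. Second, $|T_j^{(\ell)}|\le T_j^{(\ell)}(\delta)$ on $[-\delta,\delta]$ for all $\ell\ge0$. Third, $T_j'/T_j$ and $T_j''/T_j'$ are nonincreasing on $[1,\infty)$, because all zeros of $T_j$ and $T_j'$ lie in $(-1,1)$. Put $\xi:=\delta-x/\omega\in[-1+2\kappa^2,\delta]$.

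(a) For $1\le j\le p$, we have $T_j'/T_j\le p^2$ and $U_{j-1}'/U_{j-1}\le p^2/3$ on $[1,\delta]$. Hence $1\le T_j(\delta)\le{\rm e}^\nu$ and $j\le U_{j-1}(\delta)\le j{\rm e}^{\nu/3}$. Also $T_p'\ge p^2$ on $[1,\delta]$. All claims follow, since ${\rm e}^{4\nu/3}\le2$.

(b) We have $P'(0)=1$. Let $\alpha:=-P''(0)=2T_p''(\delta)/(\omega^2T_p(\delta))$. By the third fact, $T_pT_p''\le(T_p')^2$ and $T_p'T_p'''\le(T_p'')^2$ at $\delta$. This means $\alpha\le1/2$ and $P'''(0)\le\alpha^2$. By (a), $\alpha\ge(1-p^{-2})/12\ge1/16$. The second fact and Taylor's formula give
\begin{equation}\label{taylorP}
x-\frac\alpha2x^2\le P(x)\le\min\Big\{x,\ x-\frac\alpha2x^2+\frac{\alpha^2}6x^3\Big\}.
\end{equation}
If $x\ge1\ge2\nu$, then $|\xi|\le1$, and so $|P(x)-2|\le2/(1+\nu)=2-\nu_0$. This proves (b).

(c) We have $|\widehat U_k|\le1$ and $|\widehat U_k'|\le p^2/(3\omega)\le1/3$. Hence $0\le1-\widehat U_k(x)\le\min\{2,x/3\}$. The bounds for $\Theta_k$ follow from $P(x)\ge3x/4$ for $x\le1$ and $P(x)\ge\nu_0$ for $x\ge1$. For $x\le5$, \eqref{taylorP} and $1/16\le\alpha\le1/2$ give
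\[
\Theta(x)\ge\frac{1-\Psi(x)}x\ge\frac\alpha2\Big(1-\frac{5\alpha}3\Big)\ge\frac1{36}.
\]
For $x\ge5$, we have $\Theta(x)=1/P(x)-1/x\ge1/4-1/5$.

(d) For $x\le2$, the claim follows from $|\widehat U_k|\le1$. For $x\ge2$, we have $1-\xi\ge(x-1)/\omega\ge x/(4p^2)$ and $1+\xi\ge2\kappa^2$. Thus $|U_{p-1-k}(\xi)|\le(1-\xi^2)^{-1/2}\le2p/(\kappa\sqrt x)$, while $U_{p-1-k}(\delta)\ge p-k$.
\end{proof}

The last lemma is a standard quadrature estimate; compare \cite{CJRT01,GMV18}.

\begin{lemma}\label{LemQuad}
For $v\in H^{m+1}(\Omega)$, $\chi\in S$ and $j=0,1,2$,
\[
|E(v,\chi)|\le Ch^{m-1+j}\Vert v\Vert_{m+1}\Big(\sum_K\Vert\chi\Vert_{H^j(K)}^2\Big)^{1/2}.
\]
\end{lemma}

\begin{proof}
Since $\chi=0$ on $\Gamma_D$, $E(v,\chi)$ is the sum of the local quadrature errors $E_K(v,\chi)$ for the product $v\chi$. On $K$, write $\chi=\chi_0+\chi_1+\chi_2$, where $\chi_0$ and $\chi_0+\chi_1$ are the $L^2(K)$-projections of $\chi$ onto $\mathbb P_0$ and $\mathbb P_1$. Then $\Vert\chi_i\Vert_{L^2(K)}\le Ch_K^{\min\{i,j\}}\Vert\chi\Vert_{H^j(K)}$. By the exactness of the rule, $E_K(\cdot,\chi_i)$ vanishes on $\mathbb P_{m-i}$, where $\mathbb P_{-1}:=\{0\}$. The Bramble--Hilbert lemma gives $|E_K(v,\chi_i)|\le Ch_K^{m+1-i}\Vert v\Vert_{H^{m+1}(K)}\Vert\chi_i\Vert_{L^2(K)}$. Summation over $i$ and $K$ completes the proof.
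\end{proof}

\begin{thebibliography}{99}

\bibitem{CH22}
C.~Carle and M.~Hochbruck.
\newblock Error analysis of multirate leapfrog-type methods for second-order semilinear {ODE}s.
\newblock {\em SIAM J. Numer. Anal.}, 60(5):2897--2924, 2022.

\bibitem{CH24}
C.~Carle and M.~Hochbruck.
\newblock Error analysis of second-order local time integration methods for discontinuous {G}alerkin discretizations of linear wave equations.
\newblock {\em Math. Comp.}, 93(350):2611--2641, 2024.

\bibitem{CHS20}
C.~Carle, M.~Hochbruck, and A.~Sturm.
\newblock On leapfrog-{C}hebyshev schemes.
\newblock {\em SIAM J. Numer. Anal.}, 58(4):2404--2433, 2020.

\bibitem{CI21}
J.~Chabassier and S.~Imperiale.
\newblock Construction and convergence analysis of conservative second order local time discretisation for linear wave equations.
\newblock {\em ESAIM: M2AN}, 55(4):1507--1543, 2021.

\bibitem{CJRT01}
G.~Cohen, P.~Joly, J.~E. Roberts, and N.~Tordjman.
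\newblock Higher order triangular finite elements with mass lumping for the wave equation.
\newblock {\em SIAM J. Numer. Anal.}, 38(6):2047--2078, 2001.

\bibitem{CFJ03}
F.~Collino, T.~Fouquet, and P.~Joly.
\newblock A conservative space-time mesh refinement method for the 1-{D} wave equation. {I}. {C}onstruction.
\newblock {\em Numer. Math.}, 95(2):197--221, 2003.

\bibitem{DK70}
C.~Davis and W.~M. Kahan.
\newblock The rotation of eigenvectors by a perturbation. {III}.
\newblock {\em SIAM J. Numer. Anal.}, 7(1):1--46, 1970.

\bibitem{DG09}
J.~Diaz and M.~J. Grote.
\newblock Energy conserving explicit local time stepping for second-order wave equations.
\newblock {\em SIAM J. Sci. Comput.}, 31(3):1985--2014, 2009.

\bibitem{GSS98}
B.~Garc\'{\i}a-Archilla, J.~M. Sanz-Serna, and R.~D. Skeel.
\newblock Long-time-step methods for oscillatory differential equations.
\newblock {\em SIAM J. Sci. Comput.}, 20(3):930--963, 1998.

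\bibitem{GMV18}
S.~Geevers, W.~A. Mulder, and J.~J.~W. van~der Vegt.
\newblock New higher-order mass-lumped tetrahedral elements for wave propagation modelling.
\newblock {\em SIAM J. Sci. Comput.}, 40(5):A2830--A2857, 2018.

\bibitem{GMS18}
M.~J. Grote, M.~Mehlin, and S.~A. Sauter.
\newblock Convergence analysis of energy conserving explicit local time-stepping methods for the wave equation.
\newblock {\em SIAM J. Numer. Anal.}, 56(2):994--1021, 2018.

\bibitem{GMS21}
M.~J. Grote, S.~Michel, and S.~A. Sauter.
\newblock Stabilized leapfrog based local time-stepping method for the wave equation.
\newblock {\em Math. Comp.}, 90(332):2603--2643, 2021.

\bibitem{GMS24}
M.~J. Grote, S.~R.~J. Michel, and S.~A. Sauter.
\newblock Explicit local time-stepping for the inhomogeneous wave equation with optimal convergence.
\newblock arXiv:2409.18085, 2024.

\bibitem{GM10}
M.~J. Grote and T.~Mitkova.
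\newblock Explicit local time-stepping methods for {M}axwell's equations.
\newblock {\em J. Comput. Appl. Math.}, 234(12):3283--3302, 2010.

\bibitem{HS25}
M.~Hochbruck and M.~Scheifinger.
\newblock Local time-integration for {F}riedrichs' systems.
\newblock arXiv:2503.05282, 2025.

\bibitem{HS16}
M.~Hochbruck and A.~Sturm.
\newblock Error analysis of a second-order locally implicit method for linear {M}axwell's equations.
\newblock {\em SIAM J. Numer. Anal.}, 54(5):3167--3191, 2016.

\bibitem{Rivlin}
T.~J. Rivlin.
\newblock {\em The Chebyshev Polynomials}.
\newblock Wiley, New York, 1974.

\end{thebibliography}

\end{document}
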